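\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ci}{\mathrm{CI}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Lap}{\mathrm{Lap}}

\title{Post-Selection Inference via Local Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zrnic and Jordan showed that classical confidence intervals survive selection, at a discounted level, if one oracle imitates the selection on almost the whole sample space. We show that it is enough to imitate it on small balls, with a different oracle for each ball. For Gaussian data the radius can be the half-width of a one-dimensional interval, in any dimension, and we find the exact worst-case miscoverage for every radius. The theorem of Zrnic and Jordan is the case of infinite radius. Local stability can be measured at the observed data, which gives a correction for arbitrary selection rules, randomized or not. We also prove a dimension-free composition theorem for log-concave selection steps. It gives an asymptotically sharp correction for subgaussian data with dependent coordinates, and it removes the dimension from the corrections for the stable LASSO and marginal screening.
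\end{abstract}

\section{Introduction}

A confidence interval is calibrated for a target that is named before the data arrive. When the data also choose the target, the calibration can fail. Zrnic and Jordan \cite{ZJ} gave a repair that needs no description of the selection event. They call a selection $(\eta,\tau,\nu)$-stable if a single data-independent oracle imitates it, up to a factor $e^\eta$ and an additive error $\tau$, at all data vectors in a set of probability $1-\nu$. Their main theorem \cite[Theorem~2]{ZJ} says that classical intervals with error level $a$ then miss the selected target with probability at most
\begin{equation}\label{eq:ZJ}
ae^\eta+\tau+\nu .
\end{equation}

A set of probability $1-\nu$ is large. For $n$ independent Gaussian observations its diameter is at least of order $\sqrt n$. To select among $d$ features, Zrnic and Jordan use a box whose sides are of order $\sqrt{\log d}$. The noise in their algorithms therefore grows with $d$, and part of the error budget is spent on $\nu$. Our main result is that the oracle only has to work on a small ball.

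\begin{theorem}[Informal]\label{thm:informal}
Let $y\sim\cN(\mu,\sigma^2I)$, and suppose that $\PP\{\beta_S\notin\ci_S^{(a)}\}\le a\le 1/2$ for every fixed selection $S$. Suppose that each ball of radius $\sigma z_{1-a/2}$ has an oracle that imitates $\hat S$ on that ball up to a factor $e^\eta$. Then
\[
\PP\{\beta_{\hat S}\notin \ci_{\hat S}^{(a)}\}\le(2e^\eta-1)\,a .
\]
\end{theorem}

Here $z_q$ is the standard normal $q$ quantile, so the radius is the half-width of the usual interval for one normal mean. In high dimension such a ball has almost no probability. The formal version, Theorem~\ref{thm:main}, covers every distribution and every radius and contains \eqref{eq:ZJ}. For Gaussian data it is exactly optimal for all values of its parameters (Proposition~\ref{prop:exact}).

Locality has two further benefits. First, stability on a ball around the observed data can be checked after the fact. Theorem~\ref{thm:adaptive} uses this to choose the level from the data, with no assumption on the selection rule. Second, a version of local stability composes without loss. Suppose that we run $k$ adaptive log-concave steps, such as noisy maximizations, with stability constants $L_1,\dots,L_k$. For any $\sigma$-subgaussian data vector we bound the miscoverage by
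\[
a\exp\Big(\gamma\sqrt{2\log(1/a)}\Big),\qquad \gamma=\sigma\sqrt{L_1^2+\dots+L_k^2}.
\]
This bound contains no dimension and no additive term. It is attained up to a factor $1+o(1)$ as $a\to0$, and it is false without log-concavity.

\paragraph{Organization.}
Section~\ref{sec:vignettes} gives two examples and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:stability} defines local stability and Section~\ref{sec:ci} states the main theorem. Section~\ref{sec:conditional} treats conditional coverage. Section~\ref{sec:design} develops composition and applies it to linear regression. Section~\ref{sec:discussion} describes what remains open. Proofs are in the Appendix.

\section{Motivating vignettes}\label{sec:vignettes}

We revisit the two problems that motivate \cite{ZJ}.

\paragraph{Vignette 1: Winner's curse without randomization.}
Let $y\sim\cN(\mu,\Sigma)$ in $\R^n$, where all we know about $\Sigma$ is that $\Sigma_{ii}\le\sigma^2$ for each $i$. Let $i_*$ index the largest entry of $y$. For $j\ge1$ put
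\begin{equation}\label{eq:ladder}
a_j=\frac{\alpha}{2^j\,j(j+1)},\qquad w_j=\sigma z_{1-a_j/2}.
\end{equation}

\begin{claim}\label{claim:winner}
Let $\hat\jmath$ be the least $j$ such that at most $2^{j-1}$ entries of $y$ are $\ge y_{i_*}-4w_j$. Then
$\PP\{|y_{i_*}-\mu_{i_*}|\le w_{\hat\jmath}\}\ge1-\alpha$.
\end{claim}

So we need only correct for the competitors within four half-widths of the winner. If the winner leads by more than $4w_1$, the half-width is $\sigma z_{1-\alpha/8}$, however large $n$ is. Locally simultaneous inference \cite{ZF1} uses instead a window of four simultaneous quantiles over all $n$ candidates, which is of order $\sigma\sqrt{\log n}$ here. In a close race, the level in Claim~\ref{claim:winner} is smaller than Bonferroni's by a factor $O(\log^2 n)$.

\paragraph{Vignette 2: Feature selection.}
Let $y\sim\cN(\mu,\sigma^2I)$, and let $X\in\R^{n\times d}$ have columns $X_i$ of unit norm. Build a model $\hat M$ in $k$ rounds. Each round adds the unselected feature that maximizes $|X_i^\top y+\xi_i|$, where the $\xi_i\sim\Lap(b)$ are fresh and independent. For a model $M$, assumed to have full column rank, write $\hat\beta_M=X_M^+y$, $\beta_M=X_M^+\mu$ and $s_{j\cdot M}^2=((X_M^\top X_M)^{-1})_{jj}$.

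\begin{claim}\label{claim:screen}
Let $\gamma=2\sigma\sqrt k/b$, $\eta=\gamma^2/2+\gamma\sqrt{2\log(1/\alpha)}$ and $K=z_{1-\alpha e^{-\eta}/(2k)}$. Then
\[
\PP\big\{|\hat\beta_{j\cdot\hat M}-\beta_{j\cdot\hat M}|\le K\sigma s_{j\cdot\hat M}\text{ for all }j\in\hat M\big\}\ge1-\alpha .
\]
\end{claim}

The correction does not involve $d$. For example, take $d=200$, $k=10$, $\alpha=0.1$ and $b=7.32\sigma$. For this same algorithm, the better of the two rates in \cite{ZJ}, with $\nu=\alpha/2$, gives $K=5.18$. Claim~\ref{claim:screen} gives $K=3.27$. The value that ignores selection is $2.58$.

\section{Related work}\label{sec:related}

\paragraph{Simultaneous coverage.}
Berk et al.\ \cite{Berk} protect against all selections at once. Zrnic and Fithian \cite{ZF1} protect only against those that are plausible given the data. The idea of a data-driven set of competitors is theirs, and their work is the closest to Theorem~\ref{thm:adaptive}. They define plausibility through an acceptance region of probability $1-\nu$, whereas our neighborhoods need not have appreciable probability. Their zoom correction \cite{ZF2} is finer for the winner's curse. Without knowledge of the covariance it still adds a tail probability for each competitor. If all competitors trail by the same gap, that gap must grow like $\sqrt{\log n}$ for its width to stay bounded.

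\paragraph{Conditional coverage.}
For Gaussian data with known covariance, one can often compute an exact pivot given the selection \cite{Lee,TT,BGGP}, or split the data by adding noise \cite{RY}. Where these methods apply they can give shorter intervals than ours. Our bounds apply to any valid fixed-target intervals and need no pivot. Randomization with a Lipschitz log-density goes back to Tian and Taylor \cite{TT}. Transport bounds for log-Lipschitz perturbations of a Gaussian, which are related to Section~\ref{sec:conditional}, are given in \cite{KMP}.

\paragraph{Algorithmic stability.}
The definition in \cite{ZJ} is a case of typical stability \cite{BF}, whose adaptive composition is revisited in \cite{RC}. Other corrections use max-information \cite{RRST}, maximal leakage and Sibson information \cite{IWK,EGI}, or total variation \cite{Ban}. All of these measure dependence globally. Our basic quantity is maximal leakage restricted to a ball, and the H\"older step in the proof of Theorem~\ref{thm:cover} is that of Esposito, Gastpar and Issa \cite{EGI}. Dimension-free $\sqrt k$ bounds on expected bias are known for Gaussian queries answered with Gaussian noise \cite{RZ,WLF}. Our composition rule has the same form as that of Gaussian differential privacy \cite{DRS}. Its proof borrows the strong convexity step from the analysis of regularized online learning; see \cite{LN} for another use of such arguments in generalization bounds.

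\section{Local stability and selection}\label{sec:stability}

Let $y\sim\cP$ take values in $\R^n$. A selection algorithm $\hat S$ has a countable range and uses randomness independent of $y$. Write $p_S(\omega)$ for the probability that it outputs $S$ on input $\omega$. Norms are Euclidean. For a family $f=(f_S)$ of nonnegative functions and $R\in(0,\infty]$, put
\[
N_R(f;\theta)=\sum_S\ \sup_{\|\omega-\theta\|<R}f_S(\omega),\qquad N_R(\theta)=N_R(p;\theta).
\]
These functions of $\theta$ are lower semicontinuous, hence measurable. The number $N_R(\theta)$ is the least $e^\eta$ for which some oracle distribution $q$ satisfies $p_S(\omega)\le e^\eta q_S$ for all $S$ and all $\omega$ in the ball. For a deterministic rule, it counts the selections made on the ball.

\begin{definition}[Local stability]\label{def:local}
The algorithm $\hat S$ is \emph{$(\eta,\tau)$-stable at radius $R$} if there are measurable functions $0\le f_S\le p_S$ such that
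\[
\E\sum_S f_S(y)\ge1-\tau\qquad\text{and}\qquad\E\,N_R(f;y)\le e^\eta .
\]
\end{definition}

Thus we may discard a mass $\tau$, and the rest has to be stable on a ball around $y$ only on average. In this notation, $\hat S$ is $(\eta,\tau,\nu)$-stable in the sense of \cite{ZJ} if there are a distribution $q$ and a set $E$ with $\cP(E)\ge1-\nu$ such that $\sum_{S\in O}p_S(\omega)\le e^\eta q(O)+\tau$ for all $\omega\in E$ and all sets $O$.

\begin{lemma}\label{lem:global}
An $(\eta,\tau,\nu)$-stable algorithm is $(\eta,\tau+\nu)$-stable at every radius, including $R=\infty$.
\end{lemma}

\begin{example}
If every $\log p_S$ is $L$-Lipschitz, then $N_R(\theta)\le e^{LR}\sum_Sp_S(\theta)=e^{LR}$. So $\hat S$ is $(LR,0)$-stable at radius $R$ under every distribution. This covers noisy maximization with Laplace noise, with a constant $L$ that does not depend on the number of candidates (Lemma~\ref{lem:blocks}).
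\end{example}

Countability is only a convenience here. For a general range, replace sums by integrals against a $\sigma$-finite measure, and suprema by jointly measurable majorants. In Lemma~\ref{lem:global} this measure is $q$. That lemma and Theorem~\ref{thm:main} keep the same proofs.

\section{Confidence intervals after locally stable selection}\label{sec:ci}

Each selection $S$ has a target $\beta_S$ and confidence sets $\ci_S^{(a)}$, computed from $y$, with $\PP\{\beta_S\notin\ci_S^{(a)}\}\le a$. We wish to bound
\[
\err(a)=\PP\{\beta_{\hat S}\notin\ci_{\hat S}^{(a)}\},\qquad a\in(0,1).
\]
The distribution enters through one constant. Let $A^R$ be the set of points at distance less than $R$ from $A$. Let $\lambda_R(a)$ be the least $\lambda\ge a$ such that
\begin{equation}\label{eq:lambda}
\min\{\cP(A),a\}-a\,\cP(A)\le\lambda\,\big(\cP(A^R)-\cP(A)\big)\quad\text{for all Borel sets }A,
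\end{equation}
whenever such a $\lambda$ exists. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\bar\Phi=1-\Phi$.

\begin{theorem}\label{thm:main}
Let $\hat S$ be $(\eta,\tau)$-stable at radius $R$, with $\eta\ge0$, and let $\lambda=\lambda_R(a)$. Then
\begin{equation}\label{eq:main}
\err(a)\le a+\lambda\,(e^\eta-1)+(1-a+\lambda)\,\tau .
\end{equation}
For every distribution, $\lambda_\infty(a)=a$. If $\cP=\cN(\mu,\Sigma)$ with $\Sigma\preceq\sigma^2I$, then
\begin{equation}\label{eq:gauss}
\lambda_R(a)\le\frac{a(1-a)}{\Phi(\Phi^{-1}(a)+R/\sigma)-a},
\end{equation}
and this is at most $2a$ when $a\le1/2$ and $R\ge\sigma z_{1-a/2}$.
\end{theorem}

At $R=\infty$ the bound is $ae^\eta+\tau$, so Lemma~\ref{lem:global} recovers \eqref{eq:ZJ}. At $R=\sigma z_{1-a/2}$ it gives Theorem~\ref{thm:informal}. When $\eta=\tau=0$ it gives the classical guarantee at every radius.

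The proof of \eqref{eq:gauss} uses only the Gaussian isoperimetric inequality. It therefore holds also for densities $e^{-V}$ with $\nabla^2V\succeq\sigma^{-2}I$ \cite{BL}. For independent $\Lap(b)$ errors, the dimension-free isoperimetric inequality of \cite{BH} gives in the same way $\lambda_R(a)\le2a$ at a radius $R=O(b\log(1/a))$.

No part of the Gaussian bound can be improved.

\begin{proposition}\label{prop:exact}
Fix $a\in(0,1)$, $R\in(0,\infty)$, $\eta\ge0$ and $\tau\in[0,1)$. Let $y\sim\cN(0,\sigma^2I)$. Take the supremum of $\err(a)$ over all dimensions, all algorithms that are $(\eta,\tau)$-stable at radius $R$, and all valid intervals. It equals the minimum of $1$ and the right side of \eqref{eq:main}, with $\lambda$ equal to the right side of \eqref{eq:gauss}.
\end{proposition}

Theorem~\ref{thm:main} can be read as a local-to-global principle. Suppose that $\cP$ has no atoms and that $\err(a)\le\delta$ for all valid intervals. Then capping each $p_S$ at its $1-a$ quantile shows that $\hat S$ is $(\log(\delta/a),\delta)$-stable at radius $\infty$. So some global stability is necessary for coverage. The gain from a finite radius is that we never have to exhibit the global oracle.

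\subsection{Choosing the level from the data}

The quantity $N_R(y)$ depends only on the algorithm and the observed data. This lets us drop the stability assumption altogether.

\begin{theorem}\label{thm:adaptive}
Let $\hat S$ be any selection algorithm. Fix triples $(a_j,R_j,m_j)$ with $\sum_jm_j\lambda_{R_j}(a_j)\le\alpha$. Let $\hat\jmath$ be any data-dependent index such that $N_{2R_{\hat\jmath}}(y)\le m_{\hat\jmath}$, and report $\ci_{\hat S}^{(a_{\hat\jmath})}$. If there is no such index, report the whole parameter space. The reported set contains $\beta_{\hat S}$ with probability at least $1-\alpha$.
\end{theorem}

For Gaussian data one may take $a_j$ and $R_j=w_j$ from \eqref{eq:ladder}, with $m_j=2^{j-1}$. Up to logarithmic factors in the level, this is a Bonferroni correction over the selections that can be reached by moving the data one interval length. Any upper bound on $N_{2R_j}(y)$ can be used to choose $\hat\jmath$.

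\section{Conditional coverage}\label{sec:conditional}

The conditional guarantee in \cite[Lemma~2]{ZJ} also conditions on the unobserved event $y\in E$. For Gaussian data, an infinitesimal form of our argument removes this event.

\begin{proposition}\label{prop:cond}
Let $y\sim\cN(\mu,\sigma^2I)$, and suppose that $\log p_S$ is Lipschitz. For every $\gamma\ge0$,
\[
\PP\{\beta_S\notin\ci_S^{(a)}\mid\hat S=S\}\le\Phi(\Phi^{-1}(a)+\gamma)+\sqrt{\pi/8}\;\E\big[(\sigma\|\nabla\log p_S(y)\|-\gamma)_+\mid\hat S=S\big].
\]
\end{proposition}

If the Lipschitz constant is $L$, the choice $\gamma=\sigma L$ removes the last term. Selection then costs a shift of $\sigma L$ on the normal quantile scale.

\section{The design of locally stable algorithms}\label{sec:design}

In this section all algorithms have finite range. To compose them, we replace the ball by a Gaussian weight. For a function $g\ge0$ and $c>0$, put
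\[
g^{[c]}(\theta)=\sup_\omega\ g(\omega)\,e^{-\|\omega-\theta\|^2/(2c)} .
\]

\begin{definition}\label{def:L}
An algorithm is \emph{$L$-stable} if $\sum_Sp_S^{[c]}(\theta)\le e^{cL^2/2}$ for all $\theta\in\R^n$ and $c>0$. It is \emph{log-concave} if every $p_S$ is positive and log-concave on $\R^n$.
\end{definition}

In coding theory this sum is a Shtarkov sum with a luckiness function \cite{Gru}. Taking $c=R/L$ shows that an $L$-stable algorithm is $(LR,0)$-stable at every finite radius $R$. If every $\log p_S$ is $L$-Lipschitz then the algorithm is $L$-stable, because $Lx-x^2/(2c)\le cL^2/2$.

\begin{lemma}\label{lem:blocks}
Let $h_i(\omega)=x_i^\top\omega+o_i$ be finitely many scores with $\|x_i\|\le\rho$. Let the $\xi_i\sim\Lap(b)$ be independent.
\begin{itemize}
\item[(a)] Reporting the maximizer of $h_i(y)+\xi_i$ is log-concave and $(2\rho/b)$-stable. So is reporting the maximizer of $|h_i(y)+\xi_i|$ together with the sign of its noisy score.
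\item[(b)] Reporting $i$ with probability proportional to $e^{h_i(y)/b}$ (softmax) is log-concave and $(\rho/b)$-stable.
\end{itemize}
\end{lemma}

\subsection{Composition and coverage}

In an adaptive composition, each step is chosen in light of the earlier outputs. The result is the list of all outputs.

\begin{theorem}\label{thm:comp}
Suppose that step $t\in[k]$ is log-concave and $L_t$-stable for every value of the earlier outputs. Then the composition is log-concave and $\sqrt{L_1^2+\dots+L_k^2}$-stable.
\end{theorem}

Call $y$ \emph{$\sigma$-subgaussian} if $\E e^{w^\top(y-\mu)}\le e^{\sigma^2\|w\|^2/2}$ for all $w\in\R^n$, where $\mu=\E y$. Such a vector may be discrete and its coordinates may be dependent. Write $\zeta_a=\sqrt{2\log(1/a)}$.

\begin{theorem}\label{thm:cover}
Let $\hat S$ be any function of the output of an $L$-stable algorithm, and let $\gamma=\sigma L>0$.
\begin{itemize}
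\item[(a)] If $y\sim\cN(\mu,\sigma^2I)$, then $\err(a)\le\exp\{-(\zeta_a-\gamma)_+^2/2\}$.
\item[(b)] If $y$ is $\sigma$-subgaussian and the algorithm is log-concave, then $\err(a)\le a\,e^{\gamma\zeta_a}$.
\end{itemize}
Consequently $\err(\alpha e^{-\eta})\le\alpha$, where $\eta=\gamma^2/2+\gamma\zeta_\alpha$ in case (a) and $\eta=\gamma^2+\gamma\sqrt{\gamma^2+\zeta_\alpha^2}$ in case (b).
\end{theorem}

Part (b) is the bound \eqref{eq:ZJ} with $\tau=\nu=0$ and with $\eta$ measured on a ball of radius $\sigma\zeta_a$. It needs no isoperimetric inequality. The next result shows how far the two parts can be improved.

\begin{proposition}\label{prop:sharp}
Let $\sigma=1$, and fix $k\ge1$ and $\gamma>0$. In (a) and (b) the selection consists of $k$ softmax steps, each $(\gamma/\sqrt k)$-stable.
\begin{itemize}
\item[(a)] For every $a$, there are Gaussian examples with $\err(a)$ arbitrarily close to $\Phi(\Phi^{-1}(a)+\gamma)$.
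\item[(b)] For $a=m^{-k}$ with an integer $m\ge3$, there is a subgaussian example with $\err(a)\ge B\,(1+B^{1/k})^{-k}$, where $B=ae^{\gamma\zeta_a}$. The ratio of this bound to $B$ tends to $1$ as $m\to\infty$.
\item[(c)] For every $a$, there are subgaussian examples with a $\gamma$-stable algorithm, not log-concave, and $\err(a)$ arbitrarily close to $1$.
\end{itemize}
\end{proposition}

For Gaussian data, we can drop log-concavity from the composition at a logarithmic cost.

\begin{corollary}\label{cor:lip}
Let $y\sim\cN(\mu,\sigma^2I)$. Let $\hat S$ be a function of an adaptive composition whose step $t$ has $L_t$-Lipschitz log-probabilities, and put $\gamma=\sigma\sqrt{L_1^2+\dots+L_k^2}$. For every $x\ge0$,
\[
\err(a)\le\Phi(\Phi^{-1}(a)+x\gamma)+\pi\gamma\,\bar\Phi(x).
\]
\end{corollary}

\subsection{Model selection in linear regression}

We apply these results to Algorithms 2 and 3 of \cite{ZJ}, without changing either one. Both take $k$ steps and have parameters $\eta_0>0$ and $\delta\in(0,1)$. Both use an estimate $\hat\sigma^2\sim\sigma^2\chi_r^2/r$ that is independent of $y$. Let $q$ be the $1-\delta/(2d)$ quantile of the $t_r$ distribution, and let $D=\max_i\|X_i\|$.
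\begin{itemize}
\item The stable LASSO is a Frank--Wolfe method. Step $t$ picks the vertex $\phi$ of the $\ell_1$-ball of radius $C_1$ that maximizes $\frac{2}{n\hat\sigma}\phi^\top X^\top(y-X\theta_t)+\xi_\phi$, where $\xi_\phi\sim\Lap(4qC_1D/(n\eta_0))$. The iterate $\theta_t$ is a function of the earlier vertices.
\item Stable marginal screening picks the unselected $i$ that maximizes $|\frac1{n\hat\sigma}X_i^\top y+\xi_i|$, where $\xi_i\sim\Lap(2qD/(n\eta_0))$.
\end{itemize}
When $\sigma$ is known, we set $\hat\sigma=\sigma$ and $q=z_{1-\delta/(2d)}$.

\begin{corollary}\label{cor:reg}
Let $y\sim\cN(\mu,\sigma^2I)$, and let $\hat M$ be a model of size at most $k$ computed from the output of either algorithm.
\begin{itemize}
\item[(a)] If $\sigma$ is known, then $\err(\alpha e^{-\eta})\le\alpha$ for
\[
\eta=\tfrac12k\,(\eta_0/q)^2+\sqrt{2k\log(1/\alpha)}\;(\eta_0/q).
\]
\item[(b)] If $\sigma$ is estimated, let $V^2\sim\chi_r^2/r$ and $a_V=\min\{1,2k\bar\Phi(KV)\}$. The probability that some interval $\hat\beta_{j\cdot\hat M}\pm K\hat\sigma s_{j\cdot\hat M}$, $j\in\hat M$, misses its target is at most
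\[
\E\exp\Big\{-\tfrac12\Big(\zeta_{a_V}-\frac{\sqrt k\,\eta_0}{qV}\Big)_+^2\Big\}.
\]
\end{itemize}
\end{corollary}

Propositions 2 and 4 of \cite{ZJ} give $\eta=\frac12k\eta_0^2+\sqrt{2k\log(1/\delta)}\,\eta_0$ with $\tau=\nu=\delta$. Part (a) has the same form, but $\eta_0$ is divided by $q\approx\sqrt{2\log(2d/\delta)}$ and both additive terms are gone. Equivalently, the same discount is reached with about $q$ times less noise. The bound in (b) is a one-dimensional integral that does not involve $\mu$ or $\sigma$, so it can be solved for $K$.

\section{Discussion}\label{sec:discussion}

A selection has to be stable only on the scale of the confidence interval. For a single radius and Gaussian data, Theorem~\ref{thm:main} and Proposition~\ref{prop:exact} give the exact cost of selection. For compositions of log-concave steps and subgaussian data, Theorem~\ref{thm:cover}(b) is asymptotically exact.

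For Gaussian compositions a gap remains. Theorem~\ref{thm:cover}(a) shows that $\zeta_a\ge\zeta_\alpha+\gamma$ suffices, and Proposition~\ref{prop:sharp}(a) shows that $z_{1-a}\ge z_{1-\alpha}+\gamma$ is necessary. The coefficient of $\gamma$ is therefore optimal. By Proposition~\ref{prop:cond}, the second condition is also sufficient for a single step with Lipschitz log-probabilities. We do not know whether it suffices for several log-concave steps of this kind when $\alpha$ is small. We also have no dimension-free composition theorem for tails heavier than subgaussian. Finally, Theorem~\ref{thm:adaptive} is useful only when $N_R(y)$ can be bounded, which may be hard for a complicated rule.

\appendix
\section{Proofs}

Let $B_S$ be the set of data vectors at which $\ci_S^{(a)}$ misses $\beta_S$. Then $\cP(B_S)\le a$ and $\err(a)=\sum_S\E[p_S\one_{B_S}]$, where functions inside an expectation are evaluated at $y$.

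\subsection{Proof of Lemma~\ref{lem:global}}

Put $f_S(\omega)=\one_E(\omega)\min\{p_S(\omega),e^\eta q_S\}$. Then $N_R(f;\theta)\le e^\eta$ for all $R$ and $\theta$. For $\omega\in E$, the set $O=\{S:p_S(\omega)>e^\eta q_S\}$ shows that $\sum_Sf_S(\omega)\ge1-\tau$. Hence $\E\sum_Sf_S\ge(1-\nu)(1-\tau)\ge1-\tau-\nu$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $0\le f_S\le p_S$ be measurable, and let $A_u=\{f_S>u\}$. The supremum of $f_S$ over the open ball of radius $R$ about $\theta$ exceeds $u$ exactly when $\theta\in A_u^R$. By \eqref{eq:lambda},
\[
\E[f_S\one_{B_S}]\le\int_0^1\min\{\cP(A_u),a\}\,du\le\int_0^1\big[(a-\lambda)\cP(A_u)+\lambda\cP(A_u^R)\big]\,du .
\]
Summing over $S$ and writing $M=\E\sum_Sf_S$, we get
\begin{equation}\label{eq:key}
\sum_S\E[f_S\one_{B_S}]\le(a-\lambda)M+\lambda\,\E N_R(f;y).
\end{equation}
Now take $f$ from Definition~\ref{def:local}. The discarded mass adds at most $1-M$ to the error. So $\err(a)\le1-(1-a+\lambda)M+\lambda e^\eta$, and $M\ge1-\tau$ gives \eqref{eq:main}.

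If $R=\infty$, then $A^R=\R^n$ for nonempty $A$, and \eqref{eq:lambda} holds with $\lambda=a$.

Next suppose that $\cP(A^R)\ge I(\cP(A))$ for all $A$, where $I:[0,1]\to[0,1]$ is concave, $I(1)=1$ and $I(a)>a$. The function $\min\{x,a\}-ax$ is linear on $[0,a]$ and on $[a,1]$. It vanishes at $0$ and $1$ and equals $a(1-a)$ at $a$. The function $I(x)-x$ is concave and is nonnegative at $0$ and $1$. Therefore
\[
\min\{x,a\}-ax\le\frac{a(1-a)}{I(a)-a}\,\big(I(x)-x\big)\qquad\text{for all }x\in[0,1].
\]
The constant is at least $a$, so it bounds $\lambda_R(a)$.

The Gaussian isoperimetric inequality \cite{Bor,ST} states that $\cP(A^R)\ge\Phi(\Phi^{-1}(\cP(A))+R)$ when $\cP$ is standard normal. The law $\cN(\mu,\Sigma)$ is a $\sigma$-Lipschitz image of the standard one, so we may take $I(x)=\Phi(\Phi^{-1}(x)+R/\sigma)$. This function is concave because $I'(x)=\exp\{-\Phi^{-1}(x)R/\sigma-R^2/(2\sigma^2)\}$ is decreasing. This proves \eqref{eq:gauss}.

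Finally let $a\le1/2$. The interval $[z_{1-a},z_{1-a/2}]$ lies in $[0,\infty)$ and has normal mass $a/2$. Translating it to start at $0$ does not decrease its mass. So $I(a)\ge(1+a)/2$ when $R\ge\sigma z_{1-a/2}$, and the constant is at most $2a$. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

Theorem~\ref{thm:main} gives the upper bound. For the lower bound take $\sigma=1$, $z=z_{1-a}$ and $y=(y_0,\dots,y_m)$. Use the intervals $[y_i-z,\infty)$ for the means $\mu_i=0$. Let $U$ select uniformly from $J(y)=\{i\ge1:y_i>z\}$, and select $0$ if this set is empty. The interval selected by $U$ misses with probability tending to $1$ as $m\to\infty$.

We bound $N_R(p^U;y)$, where $p^U$ gives the selection probabilities of $U$. Fix $\epsilon>0$ and let $\|\omega-y\|<R$. Then $i\in J(\omega)$ forces $y_i>z-R$. Also, at most $R^2/\epsilon^2$ coordinates of $\omega$ differ from those of $y$ by more than $\epsilon$. So, whenever the denominator is positive,
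\[
N_R(p^U;y)\le\frac{\#\{i\ge1:y_i>z-R\}}{\#\{i\ge1:y_i>z+\epsilon\}-R^2/\epsilon^2}.
\]
In all cases $N_R(p^U;y)\le m+1$. Applying Hoeffding's inequality to both counts and then letting $\epsilon\to0$ gives
\[
\limsup_{m\to\infty}\E N_R(p^U;y)\le I/a,\qquad I=\Phi(R-z).
\]

For $0\le w\le1-\tau$, let $\hat S$ run $U$ with probability $\tau+w$ and select $0$ otherwise. Take $f_i=wp_i^U+(1-\tau-w)\one\{i=0\}$. This family has mass $1-\tau$, and $\limsup\E N_R(f;y)\le1-\tau+w(I/a-1)$. So $\hat S$ is $(\eta,\tau)$-stable at radius $R$ for large $m$, provided that $w=0$ or
\[
w<w^*=\frac{a\,(e^\eta-1+\tau)}{I-a}.
\]
Its error tends to $a+(1-a)(\tau+w)$. This equals the right side of \eqref{eq:main} at $w=w^*$, and equals $1$ at $w=1-\tau$. Let $w$ increase to $\min\{w^*,1-\tau\}$. \qed

\subsection{Proofs of Theorem~\ref{thm:adaptive} and Claim~\ref{claim:winner}}

Let $E_j=\{\omega:N_{2R_j}(\omega)\le m_j\}$ and $f_S=p_S\one_{E_j}$. If the ball of radius $R_j$ about $\theta$ is disjoint from $E_j$, then $N_{R_j}(f;\theta)=0$. If it contains a point $\omega\in E_j$, then it lies in the ball of radius $2R_j$ about $\omega$, so $N_{R_j}(f;\theta)\le m_j$. Since $\lambda_{R_j}(a_j)\ge a_j$, inequality \eqref{eq:key} gives
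\[
\PP\{\beta_{\hat S}\notin\ci_{\hat S}^{(a_j)},\ y\in E_j\}\le m_j\lambda_{R_j}(a_j).
\]
A union bound over $j$ proves the theorem.

For the claim, write $y=\mu+\Sigma^{1/2}g$ with $g$ standard normal. Apply the theorem to $g$, with $R_j=z_{1-a_j/2}$ and $m_j=2^{j-1}$. Then $\sum_jm_j\lambda_{R_j}(a_j)\le\sum_j\alpha/(j(j+1))=\alpha$. Each row of $\Sigma^{1/2}$ has norm at most $\sigma$. Moving $g$ by less than $2R_j$ therefore moves each $y_i$ by at most $2w_j$. Only indices with $y_i\ge y_{i_*}-4w_j$ can win after such a move, so their number bounds $N_{2R_j}(g)$. \qed

\subsection{Proof of Proposition~\ref{prop:cond}}

Rescale so that $y$ is standard normal. Write $g=p_S$, which is Lipschitz, and put $z=\Phi^{-1}(a)$ and $\bar a=\Phi(z+\gamma)$. We must show that
\begin{equation}\label{eq:stein}
\E[g\one_{B_S}]-\bar a\,\E g\le\sqrt{\pi/8}\;\E(\|\nabla g\|-\gamma g)_+ .
\end{equation}
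The bounded solution $F$ of Stein's equation $F'(s)-sF(s)=\one\{s\le z+\gamma\}-\bar a$ satisfies $0<F\le\sqrt{\pi/8}$ \cite[Lemma~2.3]{CGS}. Put $h(s)=F(s+\gamma)$. Then $(h\varphi)'=(\gamma h+\one\{s\le z\}-\bar a)\varphi$. Let $H=h\circ\Phi^{-1}$ and $J=\varphi\circ\Phi^{-1}$, both taken to be zero at $0$ and $1$. Integrating gives
\begin{equation}\label{eq:HJ}
\min\{x,a\}-\bar ax=H(x)J(x)-\gamma\int_0^xH,\qquad x\in[0,1].
\end{equation}

Let $x(u)=\PP\{g(y)>u\}$ and $W=H(x(g(y)))\,\one\{\nabla g(y)\ne0\}$. By Gaussian isoperimetry, a set of measure $x$ has Gaussian perimeter at least $J(x)$. The coarea formula therefore gives
\[
\E[W\|\nabla g\|]\ge\int_0^1H(x(u))J(x(u))\,du .
\]
There is a uniform variable $T$, the randomized probability transform of $-g(y)$, that equals $x(g(y))$ unless $g(y)$ is an atom of its own law. It satisfies $T\le x(u)$ whenever $g(y)>u$. Also $\nabla g=0$ almost everywhere on each level set of $g$. Hence $W\one\{g(y)>u\}\le H(T)\one\{T\le x(u)\}$ almost surely, and
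\[
\E[Wg]\le\int_0^1\Big(\int_0^{x(u)}H\Big)\,du .
\]
The left side of \eqref{eq:stein} is at most $\int_0^1[\min\{x(u),a\}-\bar a\,x(u)]\,du$. By \eqref{eq:HJ} and the last two displays, this is at most $\E[W(\|\nabla g\|-\gamma g)]$. Since $0\le W\le\sqrt{\pi/8}$, \eqref{eq:stein} follows. \qed

\subsection{Proof of Lemma~\ref{lem:blocks}}

(a) The event that $i$ wins is convex in $(\omega,\xi)$. So is the event that $i$ wins in absolute value with sign $\varsigma$, which is
\[
\varsigma\,(h_i(\omega)+\xi_i)\ge\max\Big\{0,\ \max_{j\ne i}|h_j(\omega)+\xi_j|\Big\}.
\]
The Laplace density is positive and log-concave, and marginals of log-concave functions are log-concave \cite{Pre}. So both algorithms are log-concave. Given the other noise variables, each event has the form $\pm\xi_i\ge T(\omega)$ with $T$ a $2\rho$-Lipschitz function. The map $t\mapsto\log\PP\{\xi_i\ge t\}$ is $(1/b)$-Lipschitz. Averaging over the other noise variables shows that the log-probabilities are $(2\rho/b)$-Lipschitz.

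(b) Log-concavity follows from the convexity of log-sum-exp. By rescaling the scores and changing the $o_i$, we may assume that $b=1$ and $\theta=0$. By Brouwer's theorem there is a probability vector $q$ with
\[
q_i=Z^{-1}\exp\big\{o_i+\tfrac c2\|x_i-\bar x\|^2\big\},\qquad\bar x=\sum_jq_jx_j,
\]
where $Z$ is the normalizing constant. Let $v=\sum_jq_j\|x_j-\bar x\|^2\le\rho^2$. Jensen's inequality gives
\[
\log\sum_je^{h_j(\omega)}\ge\sum_jq_j\big(h_j(\omega)-\log q_j\big)=\bar x^\top\omega+\log Z-cv/2 .
\]
Thus $p_i(\omega)\le Z^{-1}\exp\{o_i+(x_i-\bar x)^\top\omega+cv/2\}$. Maximizing against the Gaussian weight gives $p_i^{[c]}(0)\le q_ie^{cv/2}$. Now sum over $i$. \qed

\subsection{Proof of Theorem~\ref{thm:comp}}

Let $g$ be positive and log-concave. The function $\log g(\omega)-\|\omega-\theta\|^2/(2c)$ is $(1/c)$-strongly concave. It therefore has a maximizer $\theta'$, and
\begin{equation}\label{eq:recenter}
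g(\omega)\,e^{-\|\omega-\theta\|^2/(2c)}\le g^{[c]}(\theta)\,e^{-\|\omega-\theta'\|^2/(2c)}\qquad\text{for all }\omega .
\end{equation}
Fix the first $t-1$ outputs and let $g(\omega)$ be their joint probability. It is a product of positive log-concave functions. Let $p_s(\omega)$ be the probability that step $t$ then outputs $s$. Multiplying \eqref{eq:recenter} by $p_s(\omega)$ and taking the supremum gives $(gp_s)^{[c]}(\theta)\le g^{[c]}(\theta)\,p_s^{[c]}(\theta')$. The point $\theta'$ does not depend on $s$, so
\[
\sum_s(gp_s)^{[c]}(\theta)\le g^{[c]}(\theta)\,e^{cL_t^2/2}.
\]
Sum over the first $t-1$ outputs and use induction on $t$. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}

We may regard the full output of the algorithm as the selection. For $\kappa>1$ write $\|g\|_\kappa=(\E g(y)^\kappa)^{1/\kappa}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\err(a)\le a^{1-1/\kappa}\sum_S\|p_S\|_\kappa .
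\end{equation}
Both claimed bounds are trivial when $\zeta_a\le\gamma$. Otherwise we take $\kappa=\zeta_a/\gamma$.

(a) We claim that $\|g\|_\kappa\le\E g^{[c]}(y)$ for $c=(\kappa-1)\sigma^2$. This is the hypercontractivity inequality of \cite{BGL}, and we recall its proof. Let $\psi$ be the density of $y$, and let $x=u/\kappa+(1-1/\kappa)v$. Then
\[
\big(g(u)^\kappa\psi(u)\big)^{1/\kappa}\psi(v)^{1-1/\kappa}=g(u)\,e^{-\|u-x\|^2/(2c)}\psi(x)\le g^{[c]}(x)\psi(x).
\]
The Pr\'ekopa--Leindler inequality \cite{Pre} now gives the claim. Hence $\sum_S\|p_S\|_\kappa\le e^{(\kappa-1)\gamma^2/2}$. With our choice of $\kappa$, \eqref{eq:holder} becomes $\err(a)\le e^{-(\zeta_a-\gamma)^2/2}$.

(b) Apply \eqref{eq:recenter} to $g=p_S$, with $\theta=\mu$ and $c=\kappa\sigma^2$. Writing $v=\theta'-\mu$, we get
\[
p_S(y)^\kappa\le p_S^{[c]}(\mu)^\kappa\exp\Big\{\frac{v^\top(y-\mu)}{\sigma^2}-\frac{\|v\|^2}{2\sigma^2}\Big\}.
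\]
The vector $v$ is not random, so the exponential has mean at most $1$. Hence $\sum_S\|p_S\|_\kappa\le\sum_Sp_S^{[c]}(\mu)\le e^{\kappa\gamma^2/2}$. With our choice of $\kappa$, \eqref{eq:holder} becomes $\err(a)\le ae^{\gamma\zeta_a}$.

The two values of $\eta$ come from setting these bounds equal to $\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

In (a) and (b), $y$ consists of $k$ independent blocks of length $m$. Step $t$ picks $i_t$ in block $t$ with probability proportional to $e^{\ell y_{t,i_t}}$, where $\ell=\gamma/\sqrt k$. This step is $\ell$-stable by Lemma~\ref{lem:blocks}(b). The target is $\sum_t\mu_{t,i_t}$, and the interval is $[\sum_ty_{t,i_t}-K,\infty)$.

(a) Let $y$ be standard normal and $K=\sqrt k\,z_{1-a}$. By Jensen's inequality, the density of the selected entry of a block is at least
\[
\varphi(x)\,\frac{me^{\ell x}}{e^{\ell x}+(m-1)e^{\ell^2/2}} .
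\]
This tends to the $\cN(\ell,1)$ density as $m\to\infty$, so the selected entry converges to $\cN(\ell,1)$ in total variation. Hence $\err(a)\to\Phi(\gamma-z_{1-a})$.

(b) Let each block equal $ve_I$, where $I$ is uniform on $[m]$ and $v=\sqrt{2\log m}$. We first check that a block is $1$-subgaussian. Ellis and Wang \cite[Theorem~2.1]{EW} show that, for $m\ge3$ and $0<\beta<\frac{2(m-1)}{m-2}\log(m-1)$, the function
\[
u\mapsto\frac\beta2\|u\|^2-\log\sum_ie^{\beta u_i}
\]
is minimized over $\R^m$ at $u=\one/m$. The value $\beta=v^2$ is in this range because $\log(1+x)/x$ is decreasing. Substituting $u=\one/m+w/v$ gives
\[
\log\Big(\frac1m\sum_ie^{vw_i}\Big)\le\frac vm\sum_iw_i+\frac{\|w\|^2}2,
\]
which is the required bound. By independence, $y$ is $1$-subgaussian too.

Take $K=v(k-\frac12-\frac km)$. The interval misses exactly when all $k$ selected entries are nonzero. For a fixed selection this has probability $m^{-k}=a$. We have $\gamma\zeta_a=k\ell v$, so $B^{1/k}=e^{\ell v}/m$. Each step finds the nonzero entry with probability
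\[
\frac{e^{\ell v}}{m-1+e^{\ell v}}\ge\frac{B^{1/k}}{1+B^{1/k}},
\]
independently across steps. This proves the bound, and $B^{1/k}\to0$ as $m\to\infty$.

(c) Take $m\ge1/a$ blocks $y_{(1)},\dots,y_{(m)}$, each of length $h$. One uniformly chosen block is standard normal and the others are zero. This vector is a mixture of centered Gaussians with covariance at most $I$, so it is $1$-subgaussian. Select block $i$ with probability proportional to $\exp(\gamma\|y_{(i)}\|/2)$. The log-probabilities are $\gamma$-Lipschitz. The target is the mean of the first entry of the block, and the interval is the single point given by that entry. For a fixed block it misses with probability $1/m\le a$. As $h\to\infty$, the nonzero block is selected with probability tending to $1$, and its interval misses almost surely. \qed

\subsection{Proofs of Corollaries~\ref{cor:lip} and~\ref{cor:reg} and Claim~\ref{claim:screen}}

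For Corollary~\ref{cor:lip}, regard the full output as the selection and let $G=\sigma\nabla\log p_{\hat S}(y)$. For almost every fixed $y$, this is a sum of $k$ terms, one for each step. Term $t$ has norm at most $\sigma L_t$. It has conditional mean zero because the probabilities of step $t$ sum to one. The Azuma inequality for martingales in Hilbert space \cite[Theorem~3.5]{Pin} gives $\PP\{\|G\|\ge u\}\le2e^{-u^2/(2\gamma^2)}$. Hence $\E(\|G\|-x\gamma)_+\le2\sqrt{2\pi}\,\gamma\,\bar\Phi(x)$. Apply Proposition~\ref{prop:cond} with $x\gamma$ in place of $\gamma$, and average over $S$.

For Corollary~\ref{cor:reg}, condition on $\hat\sigma$ and put $V=\hat\sigma/\sigma$. Add the signs to the output of marginal screening. Each step of either algorithm then has the form in Lemma~\ref{lem:blocks}(a), with $2\rho/b=\eta_0/(q\hat\sigma)$. By Theorem~\ref{thm:comp}, we may apply Theorem~\ref{thm:cover}(a) with $\gamma=\sqrt k\,\eta_0/(qV)$. Taking $V=1$ gives part (a). For part (b), a union bound shows that the intervals for a fixed model have conditional error at most $a_V$. Apply Theorem~\ref{thm:cover}(a) at this level and average over $V$.

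Claim~\ref{claim:screen} follows from the same argument with $\rho=1$, so that $\gamma=2\sigma\sqrt k/b$. \qed

\end{document}
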